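\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cd}{c_{\dagger}}
\newcommand{\cs}{c_{\star}}

\title{The threshold for close pairs of small components in the $k$-nearest neighbour random geometric graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S_{n,k}$ be the $k$-nearest neighbour graph of a unit-intensity Poisson process in a square of area $n$. Falgas-Ravry showed that its small components are far apart provided that $\Pb(S_{n,k}\text{ connected})>n^{-\gamma_1}$. We remove this hypothesis and find the range in which the conclusion holds. Close pairs of small components disappear in a window of bounded width at $k\sim \cd\log n$, where $\cd$ is given by a variational problem. We prove that $\cd<0.2623$, whereas the connectivity constant is at least $0.3043$. This answers a question of Walters in the whole range in which it was posed.

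We also show that $\cd\log n$ is the threshold for the positions of the small components to be close to a Poisson process in total variation. Their number is within $e^{-k/4}$ of a Poisson variable for all $k_0\le k\le\log n$, where $k_0$ is an absolute constant.
\end{abstract}

\section{Introduction}
We determine how far below the connectivity threshold the small components of the $k$-nearest neighbour graph remain separated from one another, and how far they continue to obey Poisson statistics.

\subsection{Definitions}
Let $\mathcal P$ be a Poisson process of intensity $1$ in $S_n=[0,\sqrt n]^2$. The graph $S_{n,k}$ has vertex set $\mathcal P$, and two vertices are adjacent if at least one of them is among the $k$ nearest neighbours of the other. We ignore ties, which have probability zero.

Distances and diameters are Euclidean, $B(x,r)$ is the open disc of radius $r$ about $x$, and $|A|$ is the area of $A$. The \emph{anchor} of a component is its lowest vertex. We write $\Po(\mu)$ for the Poisson law of mean $\mu$ and $\dtv$ for total variation distance. An event holds \emph{whp} if its probability tends to $1$ as $n\to\infty$.

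\subsection{Previous work on the $k$-nearest neighbour model}
Balister, Bollob\'as, Sarkar and Walters~\cite{BBSW05,BBSW09} proved that there is a constant $\cs$, with $0.3043\le\cs\le0.5139$, such that $S_{n,\lfloor c\log n\rfloor}$ is whp disconnected for $c<\cs$ and whp connected for $c>\cs$. Walters~\cite{W12} showed that $\cs\le0.4125$, and Falgas-Ravry and Walters~\cite{FRW12} showed that the transition has bounded width.

When $k$ has order $\log n$, whp all components but one have diameter $O(\sqrt{\log n})$. Walters~\cite[Question~1]{W12} asked whether, for $k\ge0.3\log n$, whp no two of these small components lie within distance $O(\sqrt{\log n})$ of each other. Falgas-Ravry~\cite{FR13} proved that there are constants $\gamma_1,c_1>0$ such that the probability of such a pair is $o(n^{-c_1})$ whenever
\begin{equation}\label{hyp}
\Pb(S_{n,k}\text{ connected})>n^{-\gamma_1}.
\end{equation}
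He reports that Balister independently found a similar result. Under a hypothesis of the same form, he proved Poisson approximations for the number and the positions of the small components. However, \eqref{hyp} forces $k\ge(\cs-o(1))\log n$, as Theorem~\ref{count} below shows. In particular it fails at $k=\lceil0.3\log n\rceil$.

For fixed $k$, the number of components satisfies a central limit theorem; see Penrose~\cite{P05}. Penrose and Yang~\cite{PY25} study the number of components in the related Gilbert disc model when the mean degree diverges.

\subsection{Results of the paper}
We use the notions of `small' and `close' from~\cite{FR13}. Fix any constant $\lambda\ge\lambda_0$, where $\lambda_0$ is a large absolute constant.

\begin{definition}
A component is \emph{small} if its diameter is below $\lambda\sqrt{\log n}$. Let $\cC_{n,k}$ be the event that $S_{n,k}$ has two small components which are \emph{close}, that is, at distance below $8\lambda\sqrt{\log n}$.
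\end{definition}

Lowering $k$ can only split components, so $\cC_{n,k+1}\subseteq\cC_{n,k}$. The event also grows with $\lambda$, so our upper bounds on its probability hold for every $\lambda>0$. Its threshold is described by the following continuous model of a disconnected graph.

\begin{definition}
Let $K_0=\mathbb R^2$, $K_1=[0,\infty)\times\mathbb R$ and $K_2=[0,\infty)^2$. An \emph{$m$-pattern} in $K_b$ consists of disjoint nonempty closed sets $F_0,\dots,F_m\subseteq K_b$, with $F_1,\dots,F_m$ bounded, and a bounded measurable function $f\colon K_b\to[0,\infty)$. We require that $f=0$ outside $\bigcup_iF_i$, that $f=1$ outside a bounded set, and that
\begin{equation}\label{pattern}
\int_{K_b\cap B(y,|y-z|)}f\ge1\qquad\text{whenever }y\in F_i,\ z\in F_j,\ i\ne j.
\end{equation}
Its \emph{cost} is $H(f)=\int_{K_b}h(f)$, where $h(y)=y\log y-y+1$ and $h(0)=1$. Let $J_{m,b}$ be the infimum of the costs of $m$-patterns in $K_b$, and put
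\[I=J_{1,0},\qquad J=J_{2,0},\qquad \cd=1/J.\]
\end{definition}

These infima are finite, since we may take large, well separated sets $F_i$ and let $f$ be the indicator of their union. Our main result is the following.

\begin{theorem}\label{main}
We have
\[0.152<\frac{\cs}{2}\le\cd\le\frac1{\log\bigl(\frac43(1+\sqrt2)^4\bigr)}<0.2623.\]
For every $\eps>0$ there is $\delta>0$ such that, for all large $n$,
\begin{enumerate}[(i)]
\item if $k\ge(\cd+\eps)\log n$, then $\Pb(\cC_{n,k})\le n^{-\delta}$;
\item if $1\le k\le(\cd-\eps)\log n$, then $\Pb(\cC_{n,k})\ge1-\exp(-n^{\delta})$.
\end{enumerate}
Moreover, if $k=(c+o(1))\log n$ with $\cd<c<1$, then $\Pb(\cC_{n,k})=n^{-\theta(c)+o(1)}$, where
\[\theta(c)=\min\bigl\{cJ-1,\ cJ_{2,1}-\tfrac12,\ cJ_{2,2}\bigr\}\ge\min\Bigl\{\frac{cJ-1}2,\ \frac{cJ}4\Bigr\}.\]
\end{theorem}

Since $J>3.813$, we have $\theta(0.3)>0.07$. Monotonicity in $k$ now answers Walters's question.

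\begin{corollary}
If $k\ge0.3\log n$, then $\Pb(\cC_{n,k})=O(n^{-0.07})$.
\end{corollary}

The transition takes only a bounded number of steps.

\begin{theorem}\label{window}
There is $C=C(\lambda)$ such that the following holds for $0<\eps\le\frac12$ and all $n\ge n_0(\eps,\lambda)$. If $\Pb(\cC_{n,k})\ge\eps$, then $\Pb(\cC_{n,k'})\ge1-\eps$ for all $1\le k'\le k-C\log(1/\eps)$.
\end{theorem}

The number of small components remains approximately Poisson far below this threshold.

\begin{theorem}\label{count}
There is an absolute constant $k_0$ with the following property. Let $k_0\le k\le\log n$ and $\lambda_0\sqrt k\le d\le\sqrt n/2$. Let $X$ be the number of components of $S_{n,k}$ of diameter below $d$, and put $\mu=\Ex X$ and $\nu=-\log\Pb(S_{n,k}\text{ connected})$. Then
\[\dtv(X,\Po(\mu))\le e^{-k/4}\qquad\text{and}\qquad|\nu-\mu|\le e^{-k/4}\max(1,\mu).\]
If $k\to\infty$ and $k\le\cs\log n$, then $\mu=ne^{-(1+o(1))k/\cs}$. If $k\ge(\cd+\eps)\log n$ and $n$ is large, then $\dtv(X,\Po(\nu))\le n^{-\delta}$ for some $\delta=\delta(\eps)>0$.
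\end{theorem}

The choice $d=\lambda\sqrt{\log n}$ counts the small components. For $d=\sqrt n/2$, the variable $X$ is the total number of components minus one, except with probability $e^{-\Omega(\sqrt n)}$.

For the positions of the components, on the other hand, $\cd$ marks the limit of Poisson behaviour. Let $S_n'$ be the set of points of $S_n$ at distance at least $\lambda\sqrt{\log n}$ from its boundary.

\begin{theorem}\label{process}
Let $\Xi$ be the set of anchors of small components that lie in $S_n'$. Let $Z$ be the homogeneous Poisson process on $S_n'$ with the same expected number of points. Fix $\eps>0$.
\begin{enumerate}[(i)]
\item If $(\cd+\eps)\log n\le k\le\log n$, then $\dtv(\Xi,Z)=O(n^{-\delta})$ for some $\delta=\delta(\eps)>0$.
\item If $k\to\infty$ and $k\le(\cd-\eps)\log n$, then $\dtv(\Xi,Z)\to1$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not solve the variational problem, so the numerical value of $\cd$, like that of $\cs$, remains open. We expect that $\cd>\cs/2$, because neighbouring components can share an empty region, but we have not proved this.
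\end{remark}

\subsection{Structure of the paper}
In Section~2 we bound the cost of a $2$-pattern and show that costs govern the probabilities of local events. Section~3 passes to the whole square and proves Theorems~\ref{main} and~\ref{window}. Section~4 proves Theorems~\ref{count} and~\ref{process}. The passage from local to global events follows~\cite{BBSW09,FRW12}, and the use of the Chen--Stein method follows~\cite{FR13}.

\section{Proof of the local theorem}
From now on we divide all lengths by $\sqrt k$. The process then has intensity $k$ in the square $S=[0,\ell]^2$, where $\ell=\sqrt{n/k}$. We assume that $k\le\log n$. Asymptotic notation refers to $k\to\infty$ and is uniform in $n\ge e^k$; in particular $\ell\to\infty$. We write $\gamma$ for a sufficiently small positive absolute constant.

We also consider the $k$-nearest neighbour graph of a Poisson process of intensity $k$ in $K_b$. Let $K$ denote either $S$ or $K_b$.

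\begin{definition}
A point $x\in K$ is \emph{$t$-shielded} if every disc of radius $t$ with centre in $K\cap B(x,3t)$ contains more than $k$ vertices. If $K=S$ and $t\ge2\ell$, every point is deemed $t$-shielded. Let $A_m(x,R)$ be the event that $x$ is $R$-shielded and at least $m$ components lie wholly inside $B(x,R)$.
\end{definition}

\begin{lemma}\label{shield}
\begin{enumerate}[(i)]
\item If $x$ is $t$-shielded, then all edges with an end in $B(x,2t)$ are shorter than $t$. The vertices in $B(x,4t)$ determine whether $x$ is $t$-shielded and, if it is, which subsets of $B(x,2t)$ are components.
\item There is an absolute constant $t_0$ such that, for $t\ge t_0$, a given square in $S$ of diameter at most $1$ contains a point that is not $t$-shielded with probability at most $e^{-\gamma kt}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Everything is trivial if $K=S$ and $t\ge2\ell$, so exclude this case.

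A vertex $v$ is among the $k$ nearest neighbours of $u$ exactly when $B(u,|u-v|)$ contains at most $k$ vertices. If $|u-v|\ge t$, this disc contains $B(w,t)$ both for $w=u$ and for the point $w$ of the segment $uv$ at distance $t$ from $v$. If $u$ or $v$ lies in $B(x,2t)$, one of these two centres lies in $B(x,3t)$. This proves the first claim. If instead $|u-v|<t$ and $u$ or $v$ lies in $B(x,2t)$, then $B(u,|u-v|)\subseteq B(x,4t)$. This proves the second claim.

For (ii), cover the points of $S$ within distance $3t$ of the square by $O(1)$ discs of radius $t/2$ centred in $S$. If shielding fails, one of these discs contains at most $k$ vertices. Each meets $S$ in area $\Omega(t^2)$, so the Chernoff bound applies.
\end{proof}

\begin{theorem}\label{local}
Let $m\in\{1,2\}$ and $b\in\{0,1,2\}$, and consider the process in $K_b$.
\begin{enumerate}[(i)]
\item For fixed $R\ge2$, we have $\Pb(A_m(x,R))\le e^{-(J_{m,b}-o(1))k}$ uniformly in $x\in K_b$.
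\item For every $\eps>0$ there is $R$ such that $\Pb(A_m(0,R))\ge e^{-(J_{m,b}+\eps)k}$ for large $k$.
\item For fixed $R\ge2$ there is $N$ with the following property. Divide the rectangle $W=K_b\cap(x+[-5R,5R]^2)$ into an $N\times N$ grid of congruent tiles. Call a tile \emph{dense} if it has more than $1.05$ times its expected number of vertices. Then, uniformly in $x\in K_b$,
\[\Pb(A_2(x,R)\text{ occurs and no tile is dense})\le e^{-(7\cdot2^{-b}-o(1))k}.\]
\end{enumerate}
\end{theorem}

We need two facts about patterns. The first deals with the boundary of the square.

\begin{lemma}\label{reflect}
Reflecting an $m$-pattern in $K_b$ in the sides of $K_b$ gives an $m$-pattern in the plane. Hence $J_{m,b}\ge2^{-b}J_{m,0}$.
\end{lemma}

\begin{proof}
Extend $f$ and each $F_i$ symmetrically. To check~\eqref{pattern}, we may assume that $y\in K_b$. The mirror image of $z$ in $K_b$ lies in the same set $F_j$ as $z$ and is no further from $y$. So~\eqref{pattern} is inherited from the original pattern.
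\end{proof}

The second is our key geometric estimate. The idea of combining a closest pair of points in different components with an isoperimetric inequality comes from Walters's treatment of a single component~\cite{W12}. We shall use the elementary inequality
\begin{equation}\label{young}
h(y)\ge sy-e^s+1\qquad(y\ge0,\ s\in\mathbb R).
\end{equation}

\begin{lemma}\label{geom}
Every $2$-pattern in the plane satisfies $H(f)\ge\log\bigl(\frac43(1+\sqrt2)^4\bigr)>3.813$. If also $f\le1.1$, then the region $E=\mathbb R^2\setminus(F_0\cup F_1\cup F_2)$ has area greater than $7$.
\end{lemma}

\begin{proof}
Call $\int_Af$ the \emph{mass} of $A$. For $i=0,1,2$, let
\[a_i=\min\bigl(1,\ \inf\{|A|:\ A\subseteq F_i\text{ has mass at least }1\}\bigr).\]
As $f$ is bounded, $a_i>0$. If $y\in F_i$ and $z\in F_j$ with $i\ne j$, then $F_i\cap B(y,|y-z|)$ has mass at least $1$. Indeed, we may apply~\eqref{pattern} with $z$ replaced by the point of the other two sets nearest to $y$. In particular $|F_i|\ge a_i$.

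We first show that
\begin{equation}\label{gap}
a_i+a_j\le\pi\dist(F_i,F_j)^2\qquad(i\ne j).
\end{equation}
Let the distance be $\rho$, attained at $y\in F_i$ and $z\in F_j$. The sets $A=F_i\cap B(y,\rho)$ and $A'=F_j\cap B(z,\rho)$ have areas at least $a_i$ and $a_j$. For $0<\tau<1$, the translate $A+\tau(z-y)$ lies within distance $\tau\rho$ of $F_i$, so it misses $A'$. Both this translate and $A'$ lie in $B(z,(2-\tau)\rho)$. Letting $\tau\to1$ gives~\eqref{gap}.

Next we bound $|E|$. Define $u_i$ by $\pi u_i^2=a_i/2$, and put $a=(a_1+a_2)/2$. By~\eqref{gap},
\[(u_i+u_j)^2\le2u_i^2+2u_j^2\le\dist(F_i,F_j)^2.\]
Thus $G_1=F_1+B(0,u_1)$ and $G_2=F_2+B(0,u_2)$ are disjoint. Also, writing $G=G_1\cup G_2$, the set $G+B(0,u_0)$ misses $F_0$. The Brunn--Minkowski inequality $|A+A'|^{1/2}\ge|A|^{1/2}+|A'|^{1/2}$ gives $|G_i|-|F_i|\ge(\sqrt2+\frac12)a_i$ for $i=1,2$. Hence
\[|G|-|F_1|-|F_2|\ge(1+2\sqrt2)a\qquad\text{and}\qquad|G|\ge(1+\sqrt2)^2a.\]
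A further application gives $|G+B(0,u_0)|-|G|\ge\sqrt{2a_0|G|}+a_0/2$. Adding these bounds,
\begin{equation}\label{empty}
|E|\ge(1+2\sqrt2)a+\sqrt2(1+\sqrt2)\sqrt{aa_0}+\tfrac12a_0.
\end{equation}
If $f\le1.1$, then every $a_i\ge1/1.1$, so $|E|\ge(\frac72+3\sqrt2)/1.1>7$.

It remains to bound the cost. Put $V=|E|+a_0+a_1+a_2$. By~\eqref{empty} and the AM--GM inequality with weights $\frac12,\frac13,\frac16$,
\begin{align*}
V&\ge(1+\sqrt2)^2a+\sqrt2(1+\sqrt2)\sqrt{aa_0}+\tfrac32a_0\\
&\ge\bigl(2(1+\sqrt2)^2a\bigr)^{1/2}\bigl(3\sqrt2(1+\sqrt2)\sqrt{aa_0}\bigr)^{1/3}(9a_0)^{1/6}.
\end{align*}
Therefore $V^3\ge36(1+\sqrt2)^4a^2a_0\ge36(1+\sqrt2)^4a_0a_1a_2$.

We also have $\int_{F_i}h(f)\ge a_i-1-\log a_i$. This is trivial if $a_i=1$. Otherwise, integrate~\eqref{young} with $s=-\log a_i$ over subsets of $F_i$ of mass at least $1$ whose areas tend to $a_i$. Since $h(f)=1$ on $E$ and $V-3\ge3\log(V/3)$, we conclude that
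\[H(f)\ge V-3-\log(a_0a_1a_2)\ge\log\frac{V^3}{27a_0a_1a_2}\ge\log\Bigl(\frac43(1+\sqrt2)^4\Bigr).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
For (i) and (iii) we discretise as in~\cite{BBSW09}. Fix $0<\eta<1$ and divide $W$ into $N^2$ congruent closed tiles of diameter at most $\delta\le R/10$, with $\delta$ to be chosen. On each tile $T$, let $g$ be the number of vertices in $T$ divided by $k|T|$.

The variables $\zeta_T=k\int_Th(g)$ are independent, and the Chernoff bounds for the two Poisson tails give $\Pb(\zeta_T\ge y)\le2e^{-y}$. Hence $\Ex e^{(1-1/k)\zeta_T}\le2k$, and
\begin{equation}\label{chernoff}
\Pb\Bigl(\int_Wh(g)\ge\alpha\Bigr)\le(2k)^{N^2}e^{-(k-1)\alpha}\qquad(\alpha\ge0).
\end{equation}

Suppose that $A_m(x,R)$ occurs and that $\int_Wh(g)\le\alpha_0:=\max(7,J_{m,b})$. By~\eqref{young},
\begin{equation}\label{ui}
\int_Ag\le\frac{\alpha_0+e^s|A|}{s}\qquad(A\subseteq W,\ s>0).
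\end{equation}
Choose $s$ large and then $\delta$ small, depending only on $R$ and $\eta$, so that the right side is at most $\eta/(1+\eta)$ whenever $|A|\le40R\delta$.

Pick $m$ components in $B(x,R)$. For $1\le i\le m$, let $F_i$ be the union of the tiles containing a vertex of the $i$th component. Let $F_0$ be the union of the closure of $K_b\setminus W$ and the tiles containing any other vertex. Put $f=(1+\eta)g$ on $W$ and $f=1$ elsewhere. We claim that this is an $m$-pattern. Take $y\in F_i$ and $z\in F_j$ with $i\neq j$, and let $\rho=|y-z|$. One of $y,z$ lies in $B(x,R+\delta)$.

If $\rho\ge R+\delta$, then $B(y,\rho)$ contains a disc $B(w,R+\delta)$ with $w\in K_b\cap B(x,3R)$, as in Lemma~\ref{shield}. There are more than $k$ vertices in $B(w,R)$. They lie in $W$, and their tiles lie in $B(y,\rho)$. So~\eqref{pattern} holds.

If $\rho<R+\delta$, then $y,z\in B(x,2R+2\delta)$, and they lie in tiles containing vertices $u,v$ of different components. There are at least $k$ vertices in $B(u,|u-v|)\subseteq B(y,\rho+3\delta)$. They lie in $W$, and their tiles lie in $B(y,\rho+4\delta)$. The annulus $B(y,\rho+4\delta)\setminus B(y,\rho)$ has area at most $40R\delta$. So the integral of $g$ over $W\cap B(y,\rho)$ is at least $1/(1+\eta)$, and again~\eqref{pattern} holds. In particular $\rho>0$, so the sets $F_i$ are disjoint. The claim follows.

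Now $h((1+\eta)y)=(1+\eta)h(y)+(1+\eta)y\log(1+\eta)-\eta$, and $\int_Wg=O_R(1)$ by~\eqref{ui}. Therefore
\[\int_Wh(g)\ge H(f)-O_R(\eta)\ge J_{m,b}-O_R(\eta).\]
The resulting lower bound is also true when $\int_Wh(g)>\alpha_0$. Since $\eta$ is arbitrary, \eqref{chernoff} gives (i).

For (iii), take $\eta=0.04$. If no tile is dense, the pattern just constructed has $f\le1.1$. By Lemmas~\ref{reflect} and~\ref{geom}, the empty tiles then have total area at least $7\cdot2^{-b}$. So $\int_Wh(g)\ge7\cdot2^{-b}$ in all cases, and~\eqref{chernoff} applies.

For (ii), take a pattern of cost less than $J_{m,b}+\eps/2$. Choose $R\ge2$ so that $B(0,R/4)$ contains $F_1,\dots,F_m$ and $\{f\ne1\}$. Every disc of radius $R$ centred in $K_b$ then has $f$-mass at least $\pi R^2/4-\pi R^2/16>1$. Let $f'=(1+\eta)f$ on $B(0,4R)$ and $f'=1$ elsewhere, with $\eta>0$ so small that $H(f')<J_{m,b}+\eps/2$.

Let $\Pb'$ be the law of the Poisson process of intensity $kf'$. By the law of large numbers, which holds uniformly over discs, the following occur with $\Pb'$-probability $1-o(1)$: every disc inside $B(0,4R)$ of $f$-mass at least $1$ contains more than $k$ vertices, and every $F_i$ contains a vertex. In this case $0$ is $R$-shielded. By Lemma~\ref{shield}, an edge between different sets $F_i$ would be shorter than $R$, and~\eqref{pattern} rules out such an edge. All vertices lie in $\bigcup_iF_i$, so $\Pb'(A_m(0,R))\to1$.

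The relative entropy of $\Pb'$ with respect to $\Pb$ is $kH(f')$. For any event $A$, it is at least $\Pb'(A)\log(1/\Pb(A))-\log2$. Taking $A=A_m(0,R)$ proves (ii).
\end{proof}

\section{Proof of the global theorem}
We first control large components. Since $k$ may grow arbitrarily slowly, we use a Peierls argument of the kind that is standard for geometric graphs (see~\cite{P03}).

Tile $S$ by congruent closed squares, called \emph{cells}, with side between $1/21$ and $1/20$. Let $x_Q$ be the centre of the cell $Q$. Call $Q$ \emph{good} if it contains a vertex and $B(x_Q,1/2)$ contains at most $k$ vertices, and \emph{bad} otherwise. A \emph{bad path of length $t$} is a sequence of $t$ distinct bad cells in which consecutive cells share at least a corner.

As $\pi/4<1$, a cell is bad with probability $e^{-\Omega(k)}$. Among any $t$ cells we can find $\Omega(t)$ whose centres are pairwise more than $1$ apart, and these are bad independently. At most $8^t$ paths of length $t$ start at a given cell. So, for large $k$,
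\begin{equation}\label{peierls}
\Pb(\text{a bad path of length $t$ starts at }Q)\le e^{-\gamma kt}.
\end{equation}

\begin{lemma}\label{cross}
Let $t\ge10$ be an integer, and let $U\subseteq S$ be a square made of cells, with side $s\ge t$. If $U$ contains no bad path of length $t$, then there is a component of diameter at least $s-1$ such that every other component contained in $U$ has diameter below $t$.
\end{lemma}

\begin{proof}
Draw the edges as segments. Suppose that $v$ is among the $k$ nearest neighbours of $u$, that $w$ lies on $uv$, and that $z$ is a vertex nearest to $w$. Then $|z-u|\le|v-w|+|w-u|=|v-u|$. So a vertex nearest to a point of an edge belongs to the component of that edge.

A vertex nearest to a point of a good cell $Q$ lies in $B(x_Q,0.11)$, and any two vertices in this disc are adjacent. So the vertices nearest to the points of a connected union of good cells all belong to one component.

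By planar duality, every horizontal or vertical strip of $U$ that is $t$ cells wide is crossed lengthwise by a path of good cells. Horizontal and vertical crossings meet, so all these crossings give the same component $\Gamma$, and its diameter is at least $s-1$. A component in $U$ of diameter at least $t$ contains a polygonal curve crossing one of the strips widthwise. This curve meets a good crossing, so the component is $\Gamma$.
\end{proof}

Let $L$ be a large absolute integer constant, and put $\Lambda=1+\max J_{m,b}$, where the maximum is over $m\in\{1,2\}$ and $b\in\{0,1,2\}$.

\begin{definition}
The \emph{level} of a component is the least $t\in\{L,2L,4L,\dots\}$ such that its diameter is below $t$ and its anchor is $t$-shielded. Components of level $L$ are \emph{local}. Given a cutoff $D\in[L,\ell/2]$, let $Y(Q,t)$ count the components of level $t$ and diameter below $D$ with anchor in $Q$. Let $\cD_Q$ be the event that $Q$ starts a bad path of length $L$ or contains a point that is not $L$-shielded.
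\end{definition}

By Lemma~\ref{shield}, $Y(Q,t)$ is determined by the vertices within distance $4t$ of $Q$. Similarly, $\cD_Q$ is determined by those within distance $4L$.

\begin{lemma}\label{tail}
We can choose $L$ so that, for all large $k$, every cell $Q$, every cutoff $D$ and every level $t>L$,
\[\Pb(\cD_Q)\le e^{-\Lambda k}\qquad\text{and}\qquad\Ex\,Y(Q,t)^2\le e^{-4\Lambda kt/L}.\]
\end{lemma}

\begin{proof}
If $Y(Q,t)>0$, then either some point of $Q$ is not $t/2$-shielded, or some component anchored in $Q$ has diameter in $[t/2,\min(t,\ell/2))$. In the second case, take a square $U$ of cells that contains all points of $S$ within distance $t$ of $Q$ and has side between $\min(\ell,3t)$ and $4t$. By Lemma~\ref{cross}, $U$ contains a bad path of length $t/2$.

Lemma~\ref{shield} and~\eqref{peierls} now give $\Pb(Y(Q,t)>0)=O(t^2e^{-\gamma kt/2})\le e^{-\gamma kt/3}$. As $Y(Q,t)$ is at most the number of vertices in $Q$, the Cauchy--Schwarz inequality gives $\Ex\,Y(Q,t)^2=O(k^2e^{-\gamma kt/6})\le e^{-\gamma kt/7}$. Also $\Pb(\cD_Q)\le2e^{-\gamma kL}$. So any $L\ge\max(10,t_0,28\Lambda/\gamma)$ will do.
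\end{proof}

Fix such an $L$ and put $\lambda_0=5L$. We record three consequences of the work so far.

First, the shielding of the anchor of a local component supplies vertices outside that component. Together with Lemma~\ref{cross} for $U=S$ and $t=L$, this gives
\begin{equation}\label{sandwich}
\{\text{no local component}\}\setminus\bigcup_Q\cD_Q\ \subseteq\ \{S_{n,k}\text{ connected}\}\ \subseteq\ \{\text{no local component}\}.
\end{equation}

Second, fix $R\ge L$, and say that $Q$ has \emph{type} $b$ if exactly $b$ sides of $S$ lie within distance $5R$ of $x_Q$. There are $O(\ell^{2-b})$ cells of type $b$, and near such a cell $S$ agrees with a copy of $K_b$. By Lemma~\ref{shield} and Theorem~\ref{local}(i), a cell of type $b$ satisfies
\begin{equation}\label{upper}
\Pb(B(x_Q,R)\text{ contains at least $m$ components})\le e^{-(J_{m,b}-o(1))k}.
\end{equation}

Third, suppose that each of the events $\cE(Q)$ is determined by the vertices within a bounded distance of $Q$. These events split into a bounded number of independent families, so for some constant $\kappa>0$,
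\begin{equation}\label{indep}
\Pb(\text{no $\cE(Q)$ occurs})\le\exp\Bigl(-\kappa\sum_Q\Pb(\cE(Q))\Bigr).
\end{equation}

The radius in Theorem~\ref{local}(ii) depends on $\eps$, and the next lemma removes this dependence. Let $\cE_1(Q)$ be the event that $Q$ contains the anchor of a local component. Let $\cE_2(Q)$ be the event that $Q$ contains such an anchor within distance $14L$ of the anchor of another local component.

\begin{lemma}\label{lower}
For each $m\in\{1,2\}$ and $b\in\{0,1,2\}$, there are $\Omega(\ell^{2-b})$ cells $Q$ with $\Pb(\cE_m(Q))\ge e^{-(J_{m,b}+o(1))k}$. For $b=0$, this holds for every cell at distance at least $20L$ from the boundary. Moreover, $J\le2I$.
\end{lemma}

\begin{proof}
Fix $0<\eps<1$ and take $R$ from Theorem~\ref{local}(ii). Let $x$ be the centre of $S$, the midpoint of a side, or a corner, according as $b=0$, $1$ or $2$. With probability at least $e^{-(J_{m,b}+\eps)k}$, the disc $B(x,R)$ contains $m$ components. By Lemma~\ref{tail} with $D=\ell/2$, it contains a non-local component with probability only $O(e^{-\Lambda k})$. It meets $O(1)$ cells. So there are cells $Q_1,\dots,Q_m$, possibly equal, which contain the anchors of distinct local components with probability at least $e^{-(J_{m,b}+2\eps)k}$.

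Suppose that $m=2$ and that the gap between $Q_1$ and $Q_2$ in some coordinate exceeds $9L$. The probability above is then $\Pb(\cE_1(Q_1))\Pb(\cE_1(Q_2))$. Move one cell towards the other in that coordinate until the gap lies between $8L$ and $9L$. If a side of $S$ through $x$ is perpendicular to the motion, move the cell further from that side. Both factors are unchanged, and the two events remain independent. After doing this in each coordinate where it is needed, all points of the two cells are within distance $14L$ of each other.

We have thus found a cell with $\Pb(\cE_m(Q))\ge e^{-(J_{m,b}+2\eps)k}$. The event $\cE_m(Q)$ is determined within distance $18L$ of $Q$. So we may translate $Q$ through the interior if $b=0$, or along the side if $b=1$.

Finally, two interior cells at distance between $8L$ and $9L$ both contain anchors of local components with probability at least $e^{-(2I+o(1))k}$. Comparing with~\eqref{upper} gives $J\le2I$.
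\end{proof}

Put
\[\Sigma_m=\sum_{b=0}^2n^{1-b/2}e^{-J_{m,b}k}\qquad\text{and}\qquad\Delta=ne^{-Jk}+\sqrt n\,e^{-Jk/2}+e^{-Jk/4}.\]
By Lemma~\ref{reflect}, $\Sigma_2\le\Delta$.

\begin{proof}[Proof of Theorem~\ref{main}]
We first show that
\begin{equation}\label{Ic}
I=1/\cs.
\end{equation}
Let $k=\lfloor c\log n\rfloor$ with $0<c<1$. If $cI<1$, then Lemma~\ref{lower} and~\eqref{indep} show that whp there is a local component. If $cI>1$, then $e^{o(k)}\Sigma_1\to0$ by Lemma~\ref{reflect}. In that case \eqref{upper} and Lemma~\ref{tail} show that whp there is no local component and no $\cD_Q$ occurs. Now~\eqref{sandwich} gives~\eqref{Ic}. The bounds on $\cd$ follow from $J\le2I$, $\cs\ge0.3043$ and Lemma~\ref{geom}.

Suppose next that $k/\log n$ is bounded away from $0$. The rescaled cutoff $D=\lambda\sqrt{(\log n)/k}$ is then bounded, so we may fix $R\ge10D$. If $\cC_{n,k}$ occurs, some disc $B(x_Q,R)$ contains two components. Conversely, each $\cE_2(Q)$ implies $\cC_{n,k}$, since $D\ge5L$. By~\eqref{upper}, \eqref{indep} and Lemma~\ref{lower},
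\[1-\exp\bigl(-e^{-o(k)}\Sigma_2\bigr)\le\Pb(\cC_{n,k})\le e^{o(k)}\Sigma_2.\]
Since $ne^{-Jk}\le\Sigma_2\le\Delta$, this gives the statements about $\theta(c)$. For small $\eps$ it also gives (i) at $k=\lceil(\cd+\eps)\log n\rceil$ and (ii) at $k=\lfloor(\cd-\eps)\log n\rfloor$. Monotonicity in $k$ gives the remaining cases.
\end{proof}

To bound the width of the window we delete points from a dense tile, a method due to Falgas-Ravry and Walters~\cite{FRW12}.

\begin{proof}[Proof of Theorem~\ref{window}]
By monotonicity we may take $k$ maximal with $\Pb(\cC_{n,k})\ge\eps$. Then $k=(\cd+o(1))\log n$. Keep the scaling by $\sqrt k$, and take $D$ and $R$ as in the previous proof.

For fixed $j\ge0$, consider the $(k-j)$-nearest neighbour graph. Let $\mathcal F_j(Q)$ be the event that $x_Q$ is $R$-shielded, with $k-j$ in place of $k$, and that there are vertices $u\in Q$ and $v\in B(u,8D)$ in distinct components of diameter below $D$. This event implies $\cC_{n,k-j}$ and is determined by the vertices in $B(x_Q,4R)$.

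Whp every $x_Q$ is $R$-shielded, so $\sum_Q\Pb(\mathcal F_0(Q))\ge\eps-o(1)$. As $7\cd>1$, Theorem~\ref{local}(iii) shows that outcomes without a dense tile contribute $o(1)$ to this sum. We can therefore choose a tile $T_Q$ for each $Q$ such that
\[\sum_Q\Pb(\mathcal F_0(Q)\text{ occurs and $T_Q$ is dense})\ge\frac{\eps}{2N^2}.\]

Let $M$ be the number of vertices in $T_Q$, so that $\Ex M=\Theta(k)$, and let $i>1.05\,\Ex M$. Given $M=i$, delete $j$ uniformly chosen vertices of $T_Q$. What remains has the law of the process given $M=i-j$. Its $(k-j)$-nearest neighbour graph is a subgraph of the original $k$-nearest neighbour graph. So if $\mathcal F_0(Q)$ held before, then $\mathcal F_j(Q)$ holds afterwards, provided the two witnesses $u,v$ survive. They survive with probability at least $1/2$. Also, for large $n$,
\[\frac{\Pb(M=i-j)}{\Pb(M=i)}\ge\Bigl(\frac{i-j}{\Ex M}\Bigr)^j\ge1.04^j.\]
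Summing over $i$ and $Q$ gives $\sum_Q\Pb(\mathcal F_j(Q))\ge1.04^j\eps/(4N^2)$. By~\eqref{indep}, $\Pb(\cC_{n,k-j})\ge1-\eps$ for $j=\lfloor C\log(1/\eps)\rfloor$, if $C$ is large enough.
\end{proof}

\section{The distribution of the small connected components}
When $k$ grows slowly, we cannot discard the non-local components on an event of small probability. We therefore retain all levels, and give each its own range of dependence.

\subsection{Local approximation}
Take $D=d/\sqrt k$. Then $X=\sum_iY_i$, where $i$ runs over the finitely many relevant pairs $(Q,t)$ and $Y_i=Y(Q,t)$. Write $(Q,t)\sim(Q',t')$ if $\dist(Q,Q')\le5(t+t')$. Each $Y_i$ is independent of the family $(Y_j:j\not\sim i)$. Put
\[\beta=\sum_i\sum_{j\sim i}\Bigl(\Ex Y_i\,\Ex Y_j+\Ex\bigl[Y_i(Y_j-\mathbf 1_{i=j})\bigr]\Bigr).\]

\begin{lemma}\label{moments}
We have $\mu=e^{o(k)}\Sigma_1$ and $\beta\le e^{o(k)}\Delta$.
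\end{lemma}

\begin{proof}
Suppose $i$ has level $t>L$. There are $O(t^3)$ indices $j\sim i$ of level at most $t$, and each has $\Ex Y_j^2=O(k^2)$. By Lemma~\ref{tail} and the Cauchy--Schwarz inequality, each such pair contributes $O(ke^{-2\Lambda kt/L})$ to $\beta$. Thus all terms involving a level above $L$ contribute $O(ne^{-\Lambda k})$ to $\beta$. The same bound holds for their contribution to $\mu$.

Now let $i=(Q,L)$ and $j=(Q',L)$ with $i\sim j$. Take $R=12L$, and let $b$ be the type of $Q$. If $Y_i$ or $Y_j$ is nonzero, then $B(x_Q,R)$ contains a component. If $Y_i(Y_j-\mathbf 1_{i=j})$ is nonzero, it contains two. The $r$th moments of $Y_i$ and $Y_j$ are $O_r(k^r)$ for every $r$. So~\eqref{upper} and H\"older's inequality, with $r$ arbitrarily large, give
\[\Ex Y_i,\ \Ex Y_j\le e^{-(J_{1,b}-o(1))k},\qquad\Ex\bigl[Y_i(Y_j-\mathbf 1_{i=j})\bigr]\le e^{-(J_{2,b}-o(1))k}.\]
Both $2J_{1,b}$ and $J_{2,b}$ are at least $2^{-b}J$, by Lemma~\ref{reflect} and $J\le2I$. Summing gives the two upper bounds. The lower bound on $\mu$ follows from Lemma~\ref{lower}.
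\end{proof}

\subsection{Global approximation}
The next lemma is the usual Chen--Stein estimate, written for summands that may exceed $1$.

\begin{lemma}\label{stein}
We have $\dtv(X,\Po(\mu))\le\beta/\max(1,\mu)$.
\end{lemma}

\begin{proof}
Let $A$ be a set of nonnegative integers. By~\cite[Lemma~1.1.1]{BHJ92}, the equation
\[\mu\phi(w+1)-w\phi(w)=\mathbf 1_A(w)-\Po(\mu)(A)\]
has a bounded solution whose increments have absolute value at most $1/\max(1,\mu)$. Put $U_i=\sum_{j\sim i}Y_j$ and $V_i=X-U_i$. Since $Y_i$ and $V_i$ are independent,
\[\Pb(X\in A)-\Po(\mu)(A)=\sum_i\Bigl(\Ex Y_i\,\Ex\bigl[\phi(X+1)-\phi(V_i+1)\bigr]-\Ex\bigl[Y_i(\phi(X)-\phi(V_i+1))\bigr]\Bigr).\]
The $i$th term has absolute value at most $\bigl(\Ex Y_i\,\Ex U_i+\Ex[Y_i(U_i-1)]\bigr)/\max(1,\mu)$.
\end{proof}

The probability of connectivity can be much smaller than this error, so $\nu$ needs a separate estimate. We use a bound of Suen type (compare~\cite{J98}), which follows from the induction in the Lov\'asz local lemma.

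\begin{lemma}\label{void}
Let $(A_i)$ be a finite family of events. Let $\sim$ be a reflexive symmetric relation on the indices such that two subfamilies are independent whenever no index of one is related to an index of the other. Suppose that $s_i:=\sum_{j\sim i}\Pb(A_j)\le1/8$ for every $i$. Then
\[-\log\Pb\Bigl(\bigcap_iA_i^c\Bigr)=\sum_i\Pb(A_i)+O\Bigl(\sum_is_i\Pb(A_i)+\sum_i\sum_{j\sim i,\,j\ne i}\Pb(A_i\cap A_j)\Bigr).\]
\end{lemma}

\begin{proof}
For a set $T$ of indices, let $N_T=\bigcap_{j\in T}A_j^c$. Given $i$, let $T_1=\{j\in T:j\sim i\}$ and $T_2=T\setminus T_1$. Induction on the size of $T$ shows that $\Pb(N_T)>0$ and
\[\Pb(A_i\mid N_T)\le\frac{\Pb(A_i)}{1-\sum_{j\in T_1}\Pb(A_j\mid N_{T_2})}\le\frac{\Pb(A_i)}{1-2s_i}\le2\Pb(A_i).\]
Splitting off the indices related to $i$ or $j$ gives, in the same way,
\[\Pb(A_i\cap A_j\mid N_T)\le\frac{\Pb(A_i\cap A_j)}{1-2s_i-2s_j}\le2\Pb(A_i\cap A_j).\]
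Hence, for $i\notin T$,
\[\Pb(A_i\mid N_T)\ge\Pb(A_i\cap N_{T_1}\mid N_{T_2})\ge\Pb(A_i)-2\sum_{j\in T_1}\Pb(A_i\cap A_j).\]
Order the indices and put $p_i=\Pb(A_i\mid N_{\{j:j<i\}})$. Then $\Pb(\bigcap_iA_i^c)=\prod_i(1-p_i)$. The result follows since $-\log(1-p_i)=p_i+O(p_i^2)$ and $p_i^2\le4s_i\Pb(A_i)$.
\end{proof}

\subsection{Putting it together}
\begin{proof}[Proof of Theorem~\ref{count}]
Apply Lemma~\ref{void} first to the events $\cE_1(Q)$ and then to the events $\cE_1(Q)\cup\cD_Q$, relating cells at distance at most $10L$. Its hypothesis holds for large $k$ by~\eqref{upper} and Lemma~\ref{tail}.

Any nonnegative integer variable $Y$ satisfies $0\le\Ex Y-\Pb(Y>0)\le\Ex[Y(Y-1)]$. So in both applications the sum of the probabilities is $\mu+O(\beta+ne^{-\Lambda k})$, and the error term is $O(\beta+ne^{-\Lambda k})$. By~\eqref{sandwich} and Lemma~\ref{moments},
\begin{equation}\label{numu}
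|\nu-\mu|\le e^{o(k)}\Delta.
\end{equation}

Lemma~\ref{moments} also gives $\mu\ge ne^{-(I+o(1))k}$. Dividing the three terms of $\Delta$ by $\mu$, $\sqrt\mu$ and $1$ respectively, we obtain
\[\frac{\Delta}{\max(1,\mu)}\le e^{o(k)}\bigl(e^{-(J-I)k}+e^{-(J-I)k/2}+e^{-Jk/4}\bigr).\]
Here $J>3.813$ and $I\le1/0.3043<3.287$, so the right side is at most $e^{-0.26k}$ for large $k$. The two displayed bounds of the theorem now follow from Lemmas~\ref{moments} and~\ref{stein} and from~\eqref{numu}.

If $k\le\cs\log n$, then $ne^{-Ik}\ge1$ by~\eqref{Ic}. Lemma~\ref{reflect} then gives $ne^{-Ik}\le\Sigma_1\le3ne^{-Ik}$, which yields the estimate for $\mu$. If $k\ge(\cd+\eps)\log n$, then $e^{o(k)}\Delta$ is at most a negative power of $n$. The last assertion follows since $\dtv(\Po(\mu),\Po(\nu))\le|\mu-\nu|$.
\end{proof}

To justify the comment after Theorem~\ref{count}, apply~\eqref{peierls} and Lemma~\ref{cross} with $U=S$ and $t=\lfloor\ell/2\rfloor$. Except with probability $e^{-\Omega(\sqrt n)}$, exactly one component has diameter at least $\ell/2$.

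\subsection{Process version}
We use the following theorem of Arratia, Goldstein and Gordon~\cite[Theorem~2]{AGG89}. Let $(\chi_\alpha)$ be finitely many indicator variables. Suppose that each $\chi_\alpha$ is independent of the family indexed outside a set $\Gamma_\alpha\ni\alpha$. Then the total variation distance between $(\chi_\alpha)$ and a vector of independent Poisson variables with the same means is at most $2(b_1+b_2)$, where
\[b_1=\sum_\alpha\sum_{\alpha'\in\Gamma_\alpha}\Ex\chi_\alpha\,\Ex\chi_{\alpha'},\qquad b_2=\sum_\alpha\sum_{\alpha'\in\Gamma_\alpha\setminus\{\alpha\}}\Ex[\chi_\alpha\chi_{\alpha'}].\]

\begin{proof}[Proof of Theorem~\ref{process}]
Let $S'$ be the rescaled copy of $S_n'$. It has area $(1-o(1))\ell^2$ and lies at distance at least $5L$ from the boundary of $S$.

(i) Let $\Xi_0\subseteq\Xi$ consist of the anchors of local components. By Lemma~\ref{shield} and translation invariance, $\Xi_0$ has constant intensity on $S'$. Let $Z_0$ be the Poisson process on $S'$ with that intensity. By Lemma~\ref{tail}, the expected size of $\Xi\setminus\Xi_0$ is $O(ne^{-\Lambda k})$. This quantity bounds both $\dtv(\Xi,\Xi_0)$ and $\dtv(Z,Z_0)$.

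Divide $S'$ into $4^r$ congruent squares $\alpha$. Let $\chi_\alpha$ indicate that $\Xi_0$ meets $\alpha$, and let $\Gamma_\alpha$ consist of the squares within distance $8L$ of $\alpha$. For large $r$ we have $b_1+b_2\le\beta$. Now let $r\to\infty$ with $n$ and $k$ fixed. By dominated convergence, the expected difference between the size of $\Xi_0$ and $\sum_\alpha\chi_\alpha$ tends to $0$. So the total variation distance between the vectors of counts of $\Xi_0$ and $Z_0$ in the squares has limit at most $2\beta$.

These vectors generate an increasing sequence of $\sigma$-fields, which together determine the point configuration. Hence $\dtv(\Xi_0,Z_0)\le2\beta$. Thus $\dtv(\Xi,Z)\le e^{o(k)}\Delta$, and (i) follows.

(ii) Choose $\eta>0$ with $(J+\eta)(\cd-\eps)<1$. Put $q=e^{-(J+\eta)k}$ and $\rho=1/\log n$. Then $\ell^2q$ is at least a positive power of $n$. Let $p$ be the intensity of $Z$. Whatever the value of $p$, we exhibit a statistic that distinguishes the two processes.

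Suppose first that $p^2\le\rho q$. Count the cells containing a point of the process that has another point within distance $14L$. For $Z$, the count has mean $O(\ell^2p^2)=o(\ell^2q)$. For $\Xi$, Lemma~\ref{lower} gives $\Omega(\ell^2)$ cells well inside $S'$ whose events $\cE_2(Q)$ are independent and have probability at least $q$. So the count for $\Xi$ is whp $\Omega(\ell^2q)$.

Suppose now that $p^2>\rho q$. Place $\Theta(\ell^2/\rho^2)$ disjoint squares of side $\rho/2$ in $S'$, and count those containing at least two points. For $Z$, the count is binomial with mean $\Omega(\ell^2q\rho^3)$, and $\ell^2q\rho^3\to\infty$. So it is whp $\Omega(\ell^2q\rho^3)$.

Two points of $\Xi$ are never adjacent. If a square contains two of them, then the disc of radius $2\rho$ about its centre contains at least $k$ vertices. This has probability at most $(4\pi e\rho^2)^k$, which is at most $q\rho^k$ for large $n$. The count for $\Xi$ therefore has mean $O(\ell^2q\rho^{k-2})=o(\ell^2q\rho^3)$.

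In either case, Markov's inequality gives an event whose probability is $1-o(1)$ for one process and $o(1)$ for the other. Hence $\dtv(\Xi,Z)\to1$.
\end{proof}

\end{document}
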